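\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{Short Proofs for the Role of Scale in the Bias\\ and Precision of Spatial Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an exposure and an unmeasured confounder both vary in space, the behavior of the generalized least squares slope depends on their spatial scales. Paciorek (2010) gave exact formulas for its bias and expected precision. I derive these formulas at full strength, in a few lines each, by centering the exposure in the inner product defined by the fitted covariance. I then consider the direction of the scale effect, which that paper found by simulation. With known means, for any four or more locations and any Mat\'ern smoothness, the expected bias is below its same-scale value exactly when the unconfounded part of the exposure has the shorter range. With an estimated intercept I prove this up to an explicit correction. A five-point example shows that the comparison with ordinary least squares can depend on the design.
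\end{abstract}

\section{Introduction}

A study of air pollution and health compares places that differ in many ways besides their air. Some of these differences go unrecorded, and analysts often add a spatial random effect in the hope that it will absorb them. Whether it does so depends on how quickly the exposure and the unrecorded variables change from place to place.

Formally, let $Y$, $X$ and $Z$ be the vectors of outcome, exposure and unmeasured confounder at $n\ge2$ distinct locations in the plane, with
\begin{equation}\label{eq:true}
Y=\beta_0\one+\beta_xX+\beta_zZ+\varepsilon,
\end{equation}
where $\varepsilon\sim\mathcal N(0,\tau^2I)$ is independent of $(X,Z)$. The analyst computes the generalized least squares (GLS) estimator $\hat\beta_x$ under the model
\begin{equation}\label{eq:fit}
Y\mid X\sim\mathcal N(\beta_0\one+\beta_xX,\Sigma),\qquad
\Sigma=\sigma_g^2R(\theta_g)+\tau^2I .
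\end{equation}
Here $\Sigma$ is known and positive definite, and $R(\theta)$ is a spatial correlation matrix with range $\theta$.

Paciorek (2010) labels no statement a theorem. Its main analytic results are the bias of $\hat\beta_x$ under (\ref{eq:true}), given in its equations (5) and (6), and the expected precision under (\ref{eq:fit}), given in its Lemma~3.1. I prove all three. Its best-known conclusion, that a spatial model helps only if the exposure has unconfounded variation at a finer scale than the confounder, rests on Monte Carlo experiments.

The closest later work is that of Khan and Berrett (2023) and Dupont, Marques and Kneib (2023), who express the bias for fixed $X$ and $Z$ in the inner product defined by $\Sigma^{-1}$. I use the same inner product, with the partialling-out idea of Frisch and Waugh (1933). Narcisi, Greco and Trivisano (2024) study the bias through quadratic forms. Gilbert, Ogburn and Datta (2025), Datta and Stein (2025) and Huang (2026) obtain infill limits, and the last of these recovers the scale effect asymptotically. I do not know of an earlier proof of its direction for arbitrary finite designs.

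Section~\ref{sec:bias} treats bias and Section~\ref{sec:prec} treats precision. The complete proof of Paciorek's formulas consists of equation (\ref{eq:slope}), the proof of Theorem~\ref{thm:bias} and Appendix~\ref{app:prec}. The remaining material, including the case study in Section~\ref{sec:case}, concerns the simulation finding and is not needed for those formulas.

\section{Bias under Spatial Confounding}\label{sec:bias}

\subsection{Framework}

Write $\ip uv=u^T\Sigma^{-1}v$ and $\|u\|^2=\ip uu$, and center the exposure in this inner product:
\[
X^\circ=X-\frac{\ip{\one}{X}}{\|\one\|^2}\,\one,\qquad Q=\|X^\circ\|^2 .
\]
Throughout, $X$ is almost surely nonconstant, so $Q>0$. GLS writes a response $y$ as a multiple of $\one$, plus $b(y)X$, plus a residual orthogonal to $\one$ and $X$. Taking the inner product with $X^\circ$ gives
\begin{equation}\label{eq:slope}
b(y)=\ip{X^\circ}{y}/Q .
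\end{equation}
Thus $\hat\beta_x=b(Y)$, where $b$ is linear, $b(\one)=0$ and $b(X)=1$.

In Paciorek's confounding model, $X=X_c+X_u$. The vectors $X_c$, $X_u$ and $Z$ are jointly Gaussian with constant means, $X_u$ is independent of $(X_c,Z)$, and
\begin{gather*}
\Cov(X_c)=\sigma_c^2R_c,\qquad \Cov(X_u)=\sigma_u^2R_u,\\
\Cov(Z)=\sigma_z^2R_c,\qquad \Cov(Z,X_c)=\rho\sigma_c\sigma_zR_c ,
\end{gather*}
with $R_c=R(\theta_c)$, $R_u=R(\theta_u)$ and $\sigma_c>0$. The fitted model has $\theta_g=\theta_c$ and $\sigma_g^2=\beta_z^2\sigma_z^2$. The correlation at distance $d$ is the Mat\'ern function
\[
R(d;\theta)=\frac{1}{\Gamma(\nu)2^{\nu-1}}
\Bigl(\frac{2\sqrt\nu\,d}{\theta}\Bigr)^{\nu}
\mathcal K_\nu\Bigl(\frac{2\sqrt\nu\,d}{\theta}\Bigr)
\]
for a fixed $\nu>0$. Let $\mu_x\one$ and $\mu_z\one$ be the means of $X$ and $Z$, and put
\begin{gather*}
V=\Cov(X),\qquad \sigma_x^2=\sigma_c^2+\sigma_u^2,\qquad p_c=\sigma_c^2/\sigma_x^2,\\
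M=\sigma_x^2R_cV^{-1}=\bigl(p_cI+(1-p_c)R_uR_c^{-1}\bigr)^{-1}.
\end{gather*}

\subsection{Bias When the Covariance Is Known}

\begin{theorem}[Paciorek, 2010, equations (5) and (6)]\label{thm:bias}
Under this model,
\[
\E(\hat\beta_x\mid X)=\beta_x+k(X)\,\rho\frac{\sigma_z}{\sigma_c}\beta_z,
\qquad k(X)=p_c\,b\bigl(M(X-\mu_x\one)\bigr).
\]
In particular, $k(X)=1$ if $\sigma_u=0$, and $k(X)=p_c$ if $\theta_u=\theta_c$.
\end{theorem}

\begin{proof}
Let $a=\rho\sigma_z/\sigma_c$. Since $\Cov(Z,X)=ap_cMV$, the mean-zero vector $W=Z-\mu_z\one-ap_cM(X-\mu_x\one)$ is uncorrelated with $X$, and hence independent of it. Applying $b$ to (\ref{eq:true}) gives
\[
\hat\beta_x=\beta_x+a\beta_zk(X)+b(\beta_zW+\varepsilon),
\]
and the last term has mean zero given $X$. In both special cases $M=I$, so $k(X)=p_cb(X)=p_c$.
\end{proof}

This $k(X)$ is the one in the original paper, because $b(y)$ is the second GLS coefficient of $y$ and is unchanged by rescaling $\Sigma$. The same argument with $X_c$ in place of $Z$ shows that
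\begin{equation}\label{eq:share}
k(X)=\E\{b(X_c)\mid X\}.
\end{equation}
The bias factor is therefore the expected slope when the confounded part of the exposure is regressed on the whole.

\subsection{The Direction of the Scale Effect}

The simulations of Paciorek (2010) suggest that $\E k(X)$ lies below its same-scale value $p_c$ when $\theta_u<\theta_c$, and above it when $\theta_u>\theta_c$. The cleanest statement is for \emph{known means}: all means have been subtracted, so that $\beta_0=\mu_x=\mu_z=0$, and no intercept is fitted. Equation (\ref{eq:slope}) and Theorem~\ref{thm:bias} then hold with $X^\circ=X$.

\begin{theorem}\label{thm:scale}
Let $n\ge4$, $0<p_c<1$, $\sigma_g>0$ and $\theta_u\ne\theta_c$, and set
\[
\Delta=\sgn(\theta_u-\theta_c)\,\{\E k(X)-p_c\}.
\]
\begin{enumerate}
\item[(a)] With known means, $\Delta>0$.
\item[(b)] With an estimated intercept,
\[
\Delta>-p_c(1-p_c)\frac{\sigma_x^2}{\sigma_g^2}\,\E(1/Q).
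\]
If $R(\min\{\theta_c,\theta_u\})$ has equal row sums, as it does for the vertices of a regular polygon, then $\Delta>0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:scale}. By the next lemma, $1/Q$ is the model-based variance of $\hat\beta_x$. The correction in (b) is thus small when the root mean square of the standard error is small compared with $\sigma_g/\sigma_x$.

\section{Precision with Spatially Correlated Residuals}\label{sec:prec}

\subsection{Expected Precision of the GLS Estimator}

Suppose now that there is no confounding, so that (\ref{eq:fit}) is correct.

\begin{lemma}[Paciorek, 2010, Lemma 3.1]\label{lem:prec}
Assume (\ref{eq:fit}), let $X$ have mean $\mu_x\one$ and covariance $\sigma_x^2R(\theta_x)$, and put $\tilde\Sigma=\Sigma/(\sigma_g^2+\tau^2)$. Then $\Var(\hat\beta_x\mid X)^{-1}=Q$, and
\[
\E Q=\frac{\sigma_x^2}{\sigma_g^2+\tau^2}
\left(\tr\{\tilde\Sigma^{-1}R(\theta_x)\}
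-\frac{\one^T\tilde\Sigma^{-1}R(\theta_x)\tilde\Sigma^{-1}\one}
{\one^T\tilde\Sigma^{-1}\one}\right).
\]
\end{lemma}

Appendix~\ref{app:prec} gives the proof. The formula is the expectation of the identity $\sum(X_i-\bar X)^2=\sum X_i^2-n\bar X^2$, written in the GLS inner product.

\subsection{Precision-Weighted Bias of GLS and OLS}

The precision also describes the bias. Let $P$ be the symmetric matrix with $PX=\Sigma^{-1}X^\circ$ for all $X$, so that $Q=X^TPX$ and $Qb(y)=X^TPy$. In the confounding model, weighting each realization of $X$ by $Q$ gives
\begin{equation}\label{eq:weighted}
\bar k\equiv\frac{\E\{Qk(X)\}}{\E Q}
=\frac{p_c\tr(PMV)}{\tr(PV)}
=\frac{\sigma_c^2\tr(PR_c)}{\sigma_c^2\tr(PR_c)+\sigma_u^2\tr(PR_u)} .
\end{equation}
This is the share of the expected precision that comes from the confounded component. Define $\bar k$ for ordinary least squares (OLS) in the same way, with $I$ in place of $\Sigma$.

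\begin{corollary}\label{cor:ols}
With known means, $0<p_c<1$ and $\sigma_g>0$, one has $\bar k_{\mathrm{GLS}}<\bar k_{\mathrm{OLS}}$ if and only if $\theta_u<\theta_c$.
\end{corollary}

This is also proved in Appendix~\ref{app:scale}.

\section{Case Study: A Clustered Design}\label{sec:case}

With an estimated intercept, GLS can be less biased than OLS even when the unconfounded component has by far the longer range. Fix positive values of all the variances. Place five points on a line at $0$, $\ell^{-2}$, $1$, $1+\ell^{-2}$ and $\ell^2$, and take $\theta_c=1/\ell$ and $\theta_u=\ell$.

As $\ell\to\infty$, both correlation matrices tend to block-diagonal matrices with blocks of ones. The blocks are $\{1,2\},\{3,4\},\{5\}$ for $R_c$ and $\{1,2,3,4\},\{5\}$ for $R_u$. As quadratic forms on $\one^\perp$, both limits are diagonal in the basis consisting of
\[
e_1=(1,1,-1,-1,0)^T/2,\qquad e_2=(1,1,1,1,-4)^T/\sqrt{20}
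\]
and the two normalized within-pair differences. The diagonals are $(2,6/5,0,0)$ for $R_c$ and $(0,8/5,0,0)$ for $R_u$.

Put $x_j=e_j^TX$ and $r=3\sigma_c^2/(3\sigma_c^2+4\sigma_u^2)$. In the limit, $e_1^TX_c=x_1$ and $\E(e_2^TX_c\mid x_1,x_2)=rx_2$. By (\ref{eq:share}) and the contrast form (\ref{eq:P}) of $P$,
\[
\E k(X)=r+(1-r)\,\E\frac{\omega x_1^2}{\omega x_1^2+x_2^2},
\]
where $\omega=1$ for OLS and $\omega=(\tau^2+\frac65\sigma_g^2)/(\tau^2+2\sigma_g^2)<1$ for GLS. The right side is positive and strictly increasing in $\omega$, so GLS has the smaller bias factor.

The inequality persists for large finite $\ell$. To see this, generate $X_c$ and $X_u$, with mean zero, from fixed standard normal vectors using matrix square roots. Then $b(X_c)$ converges almost surely. Its absolute value is at most a constant times $(X_c^TX_c)^{1/2}(x_1^2+x_2^2)^{-1/2}$. This is bounded in $L^{3/2}$ by H\"older's inequality, since the covariance of $(x_1,x_2)$ has a nonsingular limit. Hence $\E b(X_c)$ converges.

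\section{Discussion}

Centering the exposure removes the matrix algebra from Paciorek's results. One argument covers the one-scale and two-scale bias formulas. The precision formula no longer requires inverting the information matrix, cancelling terms in $\mu_x$ or rearranging a trace. Both proofs work for arbitrary positive definite correlation matrices, and the second uses only two moments of $X$. The original derivations were already elementary and the projection is classical, so the gain here is one of economy.

Theorem~\ref{thm:scale} and Corollary~\ref{cor:ols} go beyond what the original paper proved, but they do not cover everything it observed. I have not determined whether the correction in Theorem~\ref{thm:scale}(b) can be dropped for all designs. In addition, $p_c$ here is the ratio of process variances that appears in the bias formula, whereas the simulations rescale the components to fix their expected sample variances. The example in Section~\ref{sec:case} holds for all positive variances. It does not conflict with those simulations, but it shows that range parameters alone cannot decide between GLS and OLS once an intercept is fitted.

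\appendix

\section{Proof of Lemma \ref{lem:prec}}\label{app:prec}

Under (\ref{eq:fit}), $\ip{X^\circ}{Y}$ has conditional variance $\|X^\circ\|^2=Q$, so by (\ref{eq:slope}) the precision of $\hat\beta_x$ is $Q$. Adding a constant to $X$ leaves $X^\circ$ unchanged, so take $\mu_x=0$. By Pythagoras,
\[
\E Q=\E\|X\|^2-\frac{\E\ip{\one}{X}^2}{\|\one\|^2}
=\sigma_x^2\tr\{\Sigma^{-1}R(\theta_x)\}
-\sigma_x^2\frac{\one^T\Sigma^{-1}R(\theta_x)\Sigma^{-1}\one}{\one^T\Sigma^{-1}\one}.
\]
This is the stated formula, since $\Sigma=(\sigma_g^2+\tau^2)\tilde\Sigma$. \qed

\section{Proofs of Theorem \ref{thm:scale} and Corollary \ref{cor:ols}}\label{app:scale}

Let $\theta_1<\theta_2$ be the two ranges in increasing order, and put $D=R(\theta_2)-R(\theta_1)$. For $\alpha>0$ define
\[
A=\tau^2I+\alpha R(\theta_2),\qquad B=\tau^2I+\alpha R(\theta_1).
\]
The symbol $\circ$ denotes the entrywise product, which preserves positive semidefiniteness by Schur's theorem.

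\paragraph{Step 1: Factoring the correlation.}
Let $1/U$ have the gamma distribution with shape $\nu$ and scale one. The standard integral for $\mathcal K_\nu$ gives
\[
R(d;\theta)=\E\exp(-\nu d^2U/\theta^2).
\]
In particular, $D$ has zero diagonal and positive off-diagonal entries.

I use two published facts. First, the inverse gamma distribution is self-decomposable: for each $\gamma\in(0,1)$, $U$ has the distribution of $\gamma U+U'$ for some $U'$ independent of $U$ (Halgreen, 1979; see also Bosch and Simon, 2015). Second, for any self-decomposable distribution the remainder $U'$ is infinitely divisible (Sato, 1999, Proposition~15.5).

Here $U'\ge0$, because $U$ is positive and has mass arbitrarily near zero. So $U'$ is distributed as the sum of two independent copies of a variable $U''\ge0$. Taking $\gamma=\theta_1^2/\theta_2^2$ yields
\[
R(d;\theta_1)=R(d;\theta_2)\,\bigl\{\E\exp(-\nu d^2U''/\theta_1^2)\bigr\}^2 .
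\]
The function in braces is a mixture of Gaussian correlation functions. Hence $B=A\circ N\circ N$ for a correlation matrix $N$.

\paragraph{Step 2: A trace inequality.}
Let $G=A\circ N$. It is positive definite, since $A\succeq cI$ implies $G\succeq cI$. By Schur's theorem,
\[
\begin{pmatrix}G&I\\ I&G^{-1}\end{pmatrix}\circ
\begin{pmatrix}N&N\\ N&N\end{pmatrix}
=\begin{pmatrix}B&I\\ I&G^{-1}\circ N\end{pmatrix}\succeq0 .
\]
Thus $B^{-1}\preceq G^{-1}\circ N$, which is a case of an inequality of Choi (1974). It follows that
\begin{equation}\label{eq:trace}
\tr(B^{-1}A)\le\sum_{i,j}(G^{-1})_{ij}N_{ij}A_{ij}=\tr(G^{-1}G)=n .
\end{equation}
The limiting case $A=\one\one^T$ of this argument gives the bound $N\circ N\succeq\one\one^T/n$ of Vyb\'iral (2020). For related bounds and monotonicity questions in metric geometry, see Asao and Gomi (2025) and Gomi and Tsuji (2026).

\paragraph{Step 3: The intercept, and mixtures of the two scales.}
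With known means let $H=I$. Otherwise let the columns of $H$ be an orthonormal basis of $\one^\perp$. Write $m$ for the number of columns, and $P_S=H(H^TSH)^{-1}H^T$ for positive definite $S$. In the second case,
\begin{equation}\label{eq:P}
P_S=H(H^TSH)^{-1}H^T=S^{-1}-\frac{S^{-1}\one\one^TS^{-1}}{\one^TS^{-1}\one},
\end{equation}
because both expressions send $\one$ to $0$ and $SH$ to $H$, and these $n$ columns span $\mathbb R^n$. In both cases, therefore, $P=P_\Sigma$.

With known means, (\ref{eq:trace}) says that $\tr(P_BA)-m\le0$. With an intercept, (\ref{eq:trace}) and (\ref{eq:P}) give
\[
\tr(P_BA)-m\le1-\frac{w^TAw}{w^TBw}\le1,\qquad w=B^{-1}\one .
\]
If $R(\theta_1)$ has equal row sums, then $w$ is a multiple of $\one$, and the middle expression is negative because $\one^TD\one>0$. Set $\eta=0$ in the cases of known means or equal row sums, and $\eta=1$ otherwise.

Let $\lambda_1,\dots,\lambda_m>0$ be the eigenvalues of $(H^TBH)^{-1}H^TAH$. For $S=(1-q)B+qA$ with $0\le q\le1$,
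\begin{equation}\label{eq:mix}
\alpha\tr(P_SD)=\sum_i\frac{\lambda_i-1}{1+q(\lambda_i-1)}
\le\sum_i(\lambda_i-1)=\tr(P_BA)-m\le\eta .
\end{equation}
The $\lambda_i$ are not all one, since $v^TDv<0$ for the contrast $v=(1,-1,0,\dots,0)^T$. So the first inequality is strict when $q>0$.

\paragraph{Step 4: Averaging over the exposure.}
Take $\mu_x=0$ without loss of generality, and put $\kappa=p_c(1-p_c)\sigma_x^2$. Since $b(X)=1$ and $p_c(M-I)=\kappa(R_c-R_u)V^{-1}$,
\[
\Delta=-\kappa\,\E\frac{X^TPDV^{-1}X}{Q}.
\]
The ratio is bounded in absolute value by a constant times $(X^TX/Q)^{1/2}$. It is integrable because $m\ge3$ makes $\E(1/Q)$ finite.

As is usual for ratios of quadratic forms (e.g., Magnus, 1986), write $1/Q=\frac12\int_0^\infty e^{-tQ/2}\,dt$, and let $L(t)=\E e^{-tQ/2}$. Reweighting by $e^{-tQ/2}/L(t)$ makes $X$ Gaussian with mean zero and covariance $(V^{-1}+tP)^{-1}$. Moreover,
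\[
V^{-1}(V^{-1}+tP)^{-1}P=(I+tPV)^{-1}P=P_{\Sigma+tV},
\]
where the last equality follows on multiplying $P_{\Sigma+tV}$ on the left by $I+tPV$. Fubini's theorem now gives
\[
\Delta=-\frac\kappa2\int_0^\infty L(t)\,\tr(P_{\Sigma+tV}D)\,dt .
\]
For $t>0$, the matrix $\Sigma+tV$ equals $(1-q)B+qA$ with $\alpha=\sigma_g^2+t\sigma_x^2$ and some $q\in(0,1)$. By (\ref{eq:mix}), the trace is strictly less than $\eta/\sigma_g^2$. Since $\frac12\int_0^\infty L(t)\,dt=\E(1/Q)$,
\[
\Delta>-\kappa\eta\,\E(1/Q)/\sigma_g^2 .
\]
This proves Theorem~\ref{thm:scale}. \qed

\paragraph{Proof of Corollary \ref{cor:ols}.}
Since $\tr R_c=\tr R_u=n$, equation (\ref{eq:weighted}) gives $\bar k_{\mathrm{OLS}}=p_c$. It also shows that $\bar k_{\mathrm{GLS}}<p_c$ exactly when $\tr(\Sigma^{-1}R_c)<\tr(\Sigma^{-1}R_u)$, which fails for equal ranges. For unequal ranges apply (\ref{eq:mix}) with $\alpha=\sigma_g^2$ and $\eta=0$. If $\theta_u<\theta_c$, then $\Sigma=A$, and $q=1$ gives the required strict inequality. If $\theta_u>\theta_c$, then $\Sigma=B$, and $q=0$ gives $\tr(\Sigma^{-1}R_u)\le\tr(\Sigma^{-1}R_c)$. \qed

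\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Asao, Y.} and \textsc{Gomi, K.} (2025). Geometric interpretation of magnitude. Preprint.

\textsc{Bosch, P.} and \textsc{Simon, T.} (2015). On the infinite divisibility of inverse Beta distributions. \textit{Bernoulli} \textbf{21} 2552--2568.

\textsc{Choi, M.-D.} (1974). A Schwarz inequality for positive linear maps on $C^*$-algebras. \textit{Illinois J. Math.} \textbf{18} 565--574.

\textsc{Datta, A.} and \textsc{Stein, M. L.} (2025). Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.

\textsc{Dupont, E., Marques, I.} and \textsc{Kneib, T.} (2023). Demystifying spatial confounding. arXiv:2309.16861.

\textsc{Frisch, R.} and \textsc{Waugh, F. V.} (1933). Partial time regressions as compared with individual trends. \textit{Econometrica} \textbf{1} 387--401.

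\textsc{Gilbert, B., Ogburn, E. L.} and \textsc{Datta, A.} (2025). Consistency of common spatial estimators under spatial confounding. \textit{Biometrika} \textbf{112}. arXiv:2308.12181.

\textsc{Gomi, K.} and \textsc{Tsuji, H.} (2026). On the monotonicity of magnitude functions of negative type finite semimetric spaces. arXiv:2608.15720.

\textsc{Halgreen, C.} (1979). Self-decomposability of the generalized inverse Gaussian and hyperbolic distributions. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{47} 13--17.

\textsc{Huang, X.} (2026). The spatial confounding endgame: Resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.

\textsc{Khan, K.} and \textsc{Berrett, C.} (2023). Re-thinking spatial confounding in spatial linear mixed models. arXiv:2301.05743.

\textsc{Magnus, J. R.} (1986). The exact moments of a ratio of quadratic forms in normal variables. \textit{Ann. \'Econom. Statist.} \textbf{4} 95--109.

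\textsc{Narcisi, M., Greco, F.} and \textsc{Trivisano, C.} (2024). On the effect of confounding in linear regression models: An approach based on the theory of quadratic forms. \textit{Environ. Ecol. Stat.} \textbf{31} 433--461.

\textsc{Paciorek, C. J.} (2010). The importance of scale for spatial-confounding bias and precision of spatial regression estimators. \textit{Statist. Sci.} \textbf{25} 107--125.

\textsc{Sato, K.} (1999). \textit{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge Univ. Press, Cambridge.

\textsc{Vyb\'iral, J.} (2020). A variant of Schur's product theorem and its applications. \textit{Adv. Math.} \textbf{368} 107140.

\endgroup
\end{document}
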